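\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Orthorecursive Expansions in Dilates and Translates]{Convergence and Divergence of Orthorecursive Expansions in the Dyadic Dilates and Translates of One Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The dyadic dilates and translates of any $\vp\in L^2[0,1)$ with nonzero mean form a representing system. We show that the orthorecursive expansion in this system, that is, the series produced by the Kaczmarz algorithm, need not converge. There are continuous functions $\vp$, uniformly as close to $1$ as we please, for which the expansion of the constant $1$ diverges in norm and the expansion of some bounded function diverges almost everywhere. We also find the smoothness that convergence requires. For a regular majorant $\omega$, all generators with nonzero mean and $L^2$-modulus of continuity $O(\omega)$ give convergent expansions if and only if $\sum_n (n\,\omega(2^{-n}))^{-2}=\infty$.
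\end{abstract}
\maketitle

\section{Introduction}

The convergence problem studied in this paper comes from two earlier lines of work. The first begins with a theorem of Filippov and Oswald \cite{FO95} (see also \cite{AT19}): if a function on the unit interval has nonzero mean, then every element of $L^2$ is the sum of a series in its dyadic dilates and translates. No smoothness is needed. The second concerns the simplest linear rule for computing the coefficients of such a series, in which one runs through the system once and subtracts from the current remainder its projection onto the current vector. This is the algorithm of Kaczmarz \cite{Kac37}. Kwapie\'n and Mycielski \cite{KwMy01} determined when it converges for stationary sequences. Lukashenko \cite{Luk01} introduced the resulting series under the name \emph{orthorecursive expansion}, and systems of dilates and translates are among the principal examples of that theory \cite{Pol10,Kud12,GLS19a,GLS19b}.

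The convergence theorems known for these systems assume more than a nonzero mean. This leaves two questions, which to our knowledge have remained open. Does the hypothesis of Filippov and Oswald by itself make the orthorecursive expansion converge? If it does not, how much smoothness must be added? We fix some terminology before describing the answers.

\begin{remark}
We write $L^2$ for the complex space $L^2[0,1)$, $\|\cdot\|$ for its norm, and $|A|$ for Lebesgue measure. The binary digits of $x$ are $x_1,x_2,\dots$. The first $n$ digits generate the $\sigma$-algebra $\F_n$, whose atoms are the dyadic intervals of level $n$, and $E_n$ is the conditional expectation onto $\F_n$. We put $Tx=2x \bmod 1$ and $Uf=f\circ T$. Stopping times refer to $(\F_n)$ and are finite almost everywhere. If $\tau$ is a stopping time, then $T^{\tau(x)}x$ is uniformly distributed and independent of $\F_\tau$. Functions are extended with period $1$, and
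\[
\omega_2(f,\delta)=\sup_{|y|\le\delta}\|f(\cdot+y)-f\|.
\]
Writing the variance on each dyadic interval as a double integral gives
\begin{equation}\label{eq:jackson}
\|f-E_nf\|\le\omega_2(f,2^{-n}).
\end{equation}
This also holds for the smaller, nonperiodic modulus, so our results are valid under either convention.
\end{remark}

\begin{definition}
Let $\{v_m\}_{m\ge0}$ be nonzero vectors in a Hilbert space. Given $f$, put $r_0=f$, $\hat f_m=\langle r_m,v_m\rangle/\|v_m\|^2$ and $r_{m+1}=r_m-\hat f_mv_m$. The series $\sum_m\hat f_mv_m$ is the orthorecursive expansion of $f$.
\end{definition}

\begin{definition}
A generator is a nonzero $\vp\in L^2$. Its system consists of the functions
\[
\vp_{n,j}(x)=\vp(2^nx-j)\,\ind_{[j2^{-n},(j+1)2^{-n})}(x),\qquad n\ge0,\quad 0\le j<2^n,
\]
in lexicographic order. We call $\vp$ effective if the orthorecursive expansion of every $f\in L^2$ in this system converges to $f$ in norm. The set of effective generators is denoted by $\mathcal{E}$.
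\end{definition}

The functions of level $n$ have disjoint supports and span $V_n=\{c\,U^n\vp: c\text{ is }\F_n\text{-measurable}\}$. The orthogonal projection onto $V_n$ is
\[
P_nf=\|\vp\|^{-2}E_n\big(f\,\overline{U^n\vp}\big)\,U^n\vp.
\]
It commutes with multiplication by any $\F_n$-measurable function $c$, and
\begin{equation}\label{eq:Pn}
\|P_n(c\,U^nu)\|=\|c\|\,|\langle u,\vp\rangle|/\|\vp\|,\qquad u\in L^2.
\end{equation}
The remainder left after the levels $0,\dots,n-1$ is $R_nf$, where $R_0=I$ and $R_{n+1}=(I-P_n)R_n$. In particular,
\begin{equation}\label{eq:bessel}
\|f\|^2=\|R_nf\|^2+\sum_{k<n}\|P_kR_kf\|^2,
\end{equation}
and $\vp\in\mathcal{E}$ exactly when $R_n\to0$ strongly. For $J=[j2^{-n},(j+1)2^{-n})$, let $f_J(x)=f(2^{-n}(x+j))$, $x\in[0,1)$. The algorithm is self-similar:
\begin{equation}\label{eq:local}
(R_{n+m}f)_J=R_m\big((R_nf)_J\big).
\end{equation}

If $\int\vp=0$, then $R_n1=1$ for all $n$, so a nonzero mean is necessary. The best smoothness condition known to us is due to Kudryavtsev and Politov. We quote it for comparison only.

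\begin{thmalpha}[see \cite{Pol10}]\label{thm:A}
If $\int\vp\ne0$ and $\sum_n\omega_2(\vp,2^{-n})^2<\infty$, then $\vp\in\mathcal{E}$.
\end{thmalpha}

Related results include a general criterion in terms of the Gram matrix \cite{Pol13}, convergence theorems on the line \cite{Kud12}, and almost everywhere convergence under additional conditions on $\vp$ \cite{GLS19a}.

We will show that the first question has a negative answer, even for continuous positive generators, and both for convergence in norm and for convergence almost everywhere (Theorem \ref{thm:div}). We will also weaken the hypothesis of Theorem \ref{thm:A} (Theorem \ref{thm:conv}). The two results meet, and so answer the second question for all regular moduli (Corollary \ref{cor:sharp}). For example, the condition
\[
\omega_2(\vp,2^{-n})=O\big(n^{-1/2}(\log n)^{\beta}\big)
\]
forces a generator with nonzero mean to be effective if and only if $\beta\le\frac12$. Theorem \ref{thm:A} covers $\beta<-\frac12$.

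\section{Generators That Are Effective}

A remainder orthogonal to $V_n$ must keep a fixed part of its norm at scales finer than $2^{-n}$. For large $n$, that part can only have been supplied by the fine scales of $\vp$. Hardy's inequality shows that a smooth enough generator cannot keep up this supply.

\begin{theorem}\label{thm:conv}
Let $\int\vp\neq0$ and $d_n=\|\vp-E_n\vp\|$. If
\begin{equation}\label{eq:suff}
\sum_{N=0}^\infty\frac{1}{(1+d_0+d_1+\dots+d_N)^2}=\infty,
\end{equation}
then $\vp\in\mathcal{E}$.
\end{theorem}

\begin{proof}
Normalize $\|\vp\|=1$ and put $\alpha=\int\vp$. If $u\perp\vp$, then
\[
|\langle u,1\rangle|^2=|\langle u,1-\overline\alpha\vp\rangle|^2\le(1-|\alpha|^2)\|u\|^2,
\]
so $\|u-E_0u\|\ge|\alpha|\,\|u\|$. Applying this on each interval of level $n$ gives $\|u-E_nu\|\ge|\alpha|\,\|u\|$ for all $u\perp V_n$.

Fix $f$. Write $P_kR_kf=c_kU^k\vp$ with $c_k$ measurable for $\F_k$, and let $b_k=\|c_k\|$. By \eqref{eq:bessel}, $\sum b_k^2<\infty$. For $k\le n$, the function
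\[
(I-E_n)(c_kU^k\vp)=c_kU^k(\vp-E_{n-k}\vp)
\]
has norm $b_kd_{n-k}$. Since $R_{n+1}f=f-\sum_{k\le n}c_kU^k\vp$ is orthogonal to $V_n$,
\[
|\alpha|\,\|R_{n+1}f\|\le\|f-E_nf\|+\sum_{k=0}^nb_kd_{n-k}.
\]
Suppose that $\|R_nf\|$ decreases to $A>0$. We sum over $n\le N$ and use $\|f-E_nf\|\to0$. For all large $N$ this yields
\[
\frac{|\alpha|A}{2(1+d_0+\dots+d_N)}\le\frac{b_0+\dots+b_N}{N+1}.
\]
The right side is square-summable by Hardy's inequality, which contradicts \eqref{eq:suff}.
\end{proof}

Theorem \ref{thm:A} is a special case, because its hypothesis gives $d_0+\dots+d_N=O(\sqrt N)$. The next two propositions need no smoothness.

\begin{proposition}\label{prop:one}
A generator is effective if and only if $\|R_n1\|\to0$.
\end{proposition}

\begin{proof}
The set $\mathcal{N}=\{f:\|R_nf\|\to0\}$ is a closed subspace. By \eqref{eq:local}, $f\in\mathcal{N}$ if and only if $(R_1f)_J\in\mathcal{N}$ for both halves $J$ of $[0,1)$. Suppose $1\in\mathcal{N}$. Then $\int\vp\ne0$, so $R_11=1-c\vp$ with $c\neq0$, and therefore $\vp_J\in\mathcal{N}$ for both halves. Now $(R_1f)_J-f_J$ is a multiple of $\vp_J$. Hence $f\in\mathcal{N}$ whenever both functions $f_J$ lie in $\mathcal{N}$. By induction on the level, $\mathcal{N}$ contains every dyadic step function, so $\mathcal{N}=L^2$. The converse is trivial.
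\end{proof}

\begin{proposition}\label{prop:weak}
If $\int\vp\ne0$, then $R_nf\to0$ weakly for every $f\in L^2$.
\end{proposition}

\begin{proof}
Let $u$ be a dyadic step function and $\alpha=\int\vp$. For large $n$ and every $j\ge0$, the function $u\,U^{n+j}\vp$ lies in $V_{n+j}$, so it is orthogonal to $R_{n+j+1}f$. By \eqref{eq:bessel}, $\|R_{n+1}f-R_nf\|\to0$. Thus $\langle R_nf,u\,U^{n+j}\vp\rangle\to0$ for each fixed $j$. Averaging over $j<M$ gives
\[
|\alpha|\limsup_{n\to\infty}|\langle R_nf,u\rangle|\le\|f\|\,\|u\|_\infty\Big\|\alpha-\frac1M\sum_{j<M}U^j\vp\Big\|.
\]
The right side tends to $0$ as $M\to\infty$ by the mean ergodic theorem. Since $\|R_nf\|\le\|f\|$ and step functions are dense, the claim follows.
\end{proof}

\section{Generators That Are Not Effective}

We now construct generators for which the remainders tend to zero only weakly. The plan is to make a remainder pass through unit vectors $\psi_k,\psi_{k+1},\dots$, rescaled to smaller and smaller intervals. The passage from $\psi_k$ to $\psi_{k+1}$ ends when a certain word first occurs among the digits of $x$. It takes about $64^k$ levels and uses coefficients of size about $\ve_k8^{-k}$, so the squared norm drops by only about $\ve_k^2$. Each passage is driven by its own part of $\vp$. These parts oscillate at different frequencies under $U$, which keeps them from interfering.

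Moving a vector through a chain of states with summable losses is also the principle behind the divergent products of projections of Paszkiewicz \cite{Pas12} and of Kopeck\'a and M\"uller \cite{KoMu14}. There the order of the projections is chosen to suit the example, while here it is prescribed. Our first lemma allows us to work with approximate remainders. It is a stopping-time form of the stability of orthorecursive expansions under square-summable errors, which was studied by Galatenko \cite{Gal05}.

For a stopping time $\tau$, let $R_\tau f=\sum_n\ind_{\{\tau=n\}}R_nf$. We will use twice the following consequence of the triangle inequality in $\mathbb{R}^2$: for nonnegative sequences,
\begin{equation}\label{eq:rec}
y_{n+1}\le(y_n^2+b_n^2)^{1/2}+e_n\ \ (n\ge0)\quad\Longrightarrow\quad \sup_n y_n\le\Big(y_0^2+\sum_n b_n^2\Big)^{1/2}+\sum_n e_n.
\end{equation}

\begin{lemma}\label{lem:stab}
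Let $\tau$ be a stopping time and $\chi_n=\ind_{\{\tau>n\}}$. Suppose that $\rho_n\in L^2$, that $\rho_n\to\rho$ almost everywhere, and that $\rho_{n+1}-\rho_n-u_n\in\chi_nV_n$ for all $n\geq 0$. Then for every $f\in L^2$,
\[
\|R_\tau f-\rho\|\le\Big(\|f-\rho_0\|^2+\sum_n\|P_n(\chi_n\rho_{n+1})\|^2\Big)^{1/2}+\sum_n\|u_n\|.
\]
Moreover, $\|R_\tau f\|\le\|R_mf\|$ whenever $\tau\ge m$.
\end{lemma}

\begin{proof}
The operator $\Pi_n=\chi_nP_n$ is the orthogonal projection onto $\chi_nV_n$, and $R_{(n+1)\wedge\tau}f=(I-\Pi_n)R_{n\wedge\tau}f$. The last assertion follows from this and Fatou's lemma. The differences $z_n=R_{n\wedge\tau}f-\rho_n$ satisfy
\[
z_{n+1}=(I-\Pi_n)z_n-\Pi_n\rho_{n+1}-(I-\Pi_n)u_n.
\]
The first two terms on the right are orthogonal. Now apply \eqref{eq:rec} and Fatou's lemma.
\end{proof}

\subsection{Approximate Eigenfunctions}

For $k\ge2$, put
\[
\ell_k=6k,\qquad L_k=2^{\ell_k}=64^k,\qquad\lambda_k=-\exp(2\pi i/2^k).
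\]
We drop the index $k$ when it is fixed. Let $t=t_k(x)$ be the least $n\ge0$ such that $x_{n+1}\dots x_{n+\ell}$ is the word $1\dots10$ of length $\ell$. Then $\tau=\tau_k=t+\ell$ is a stopping time. Let $q_n=|\{\tau>n\}|$.

Two occurrences of this word cannot overlap. Hence $t=n$ if and only if $\tau>n$ and the word occupies the places $n+1,\dots,n+\ell$. Therefore
\begin{equation}\label{eq:clock}
|\{t=n\}|=\frac{q_n}{L},\qquad 1-\frac nL\le q_n\le2e^{-n/L},\qquad|\{\tau=n\}|\le\frac4Le^{-n/L}.
\end{equation}
Here the lower bound for $q_n$ comes from $|\{t=m\}|\le1/L$. The upper bounds come from $q_{n-1}-q_n=q_{n-\ell}/L\ge q_{n-1}/L$ for $n\ge\ell$, together with $e^{\ell/L}\le2$.

For integers $n\ge0$ define
\[
h_k(n)=\Big(1-\frac{1024\,n}{L}\Big)_+,\qquad g_k(n)=\gamma_k\,\frac nL\Big(1-\frac nL\Big)_+.
\]
By \eqref{eq:clock}, $\int h(t)^2\le2^{-10}$. We choose $\gamma_k>0$ so that
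\begin{equation}\label{eq:norm}
\int_0^1\big(g(t)^2+h(t)^2\big)\,dx=1.
\end{equation}
The set $\{L/4\le t<L/2\}$ has measure at least $1/8$, and $g(t)\ge3\gamma_k/16$ on it. Thus $\gamma_k\le16$, and consequently $g+16h\le16$.

Let $\sigma(x)=(-1)^{x_1}$, and define
\[
\psi_{k,k}=\lambda_k^{t_k}g_k(t_k)\,\sigma\circ T^{\tau_k},\qquad
\psi_{k,j}=\lambda_k^{t_k}h_k(t_k)\,\psi_{k+1,j}\circ T^{\tau_k}\quad(j>k).
\]
Downward induction on $k$ shows that these functions have mean zero, that $\|\psi_{k,j}\|\le32^{k-j}$, and that $\sum_{j=k}^M|\psi_{k,j}|\le16$ for every $M$. So $\psi_k=\sum_{j\ge k}\psi_{k,j}$ is well defined, has mean zero, and satisfies
\begin{equation}\label{eq:psi}
\psi_k=\lambda^t\big(g(t)\,\sigma\circ T^\tau+h(t)\,\psi_{k+1}\circ T^\tau\big).
\end{equation}
Finally, put
\[
D_k=\ind_{\{t_k>0\}}\,(\lambda_kU\psi_k-\psi_k).
\]

\begin{lemma}\label{lem:psi}
The following hold for all $k\geq2$, with an absolute constant $C$.
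\begin{enumerate}
\item[(i)] $\|\psi_k\|=1$, $\|\psi_k\|_\infty\le16$, and $\|E_m\psi_k\|_1\le16m/L_k$ for all $m$.
\item[(ii)] $\|D_k\|_\infty\le C/L_k$ and $\|\lambda_kU\psi_k-\psi_k\|_1\le C/L_k$.
\item[(iii)] $D_k=\sum_{j\ge k}D_{k,j}$, where $D_{k,j}$ is $\F_{2L_j}$-measurable, has mean zero, and satisfies $\|D_{k,j}\|\le C\,32^{k-j}/L_k$.
\item[(iv)] $|\langle\psi_k,D_k\rangle|\le C\ell_k/L_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, the conditional expectation of $\psi_k$ given $\F_\tau$ is zero. Hence $E_m\psi_k=E_m(\ind_{\{\tau<m\}}\psi_k)$, and \eqref{eq:clock} gives the bound on $\|E_m\psi_k\|_1$. It also follows that $\psi_k\perp\sigma$ for every $k$. So \eqref{eq:psi} and \eqref{eq:norm} give
\[
\|\psi_k\|^2-1=\big(\|\psi_{k+1}\|^2-1\big)\int h(t)^2.
\]
The norms are bounded by $16$, so iteration yields $\|\psi_k\|=1$. This proves (i).

On $\{t>0\}$ we have $t\circ T=t-1$ and $\tau\circ T=\tau-1$. Therefore
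\begin{equation}\label{eq:D}
D_k=\lambda^t\big(\Delta g(t)\,\sigma\circ T^\tau+\Delta h(t)\,\psi_{k+1}\circ T^\tau\big),
\end{equation}
where $\Delta g(0)=0$ and $\Delta g(n)=g(n-1)-g(n)$ for $n\ge1$, and likewise for $h$. These differences are $O(1/L)$ and vanish for $n>L$. Since $|\{t=0\}|=1/L$, we obtain (ii).

For (iii), let $D_{k,k}$ be the first term in \eqref{eq:D}, and let $D_{k,j}=\lambda^t\Delta h(t)\,\psi_{k+1,j}\circ T^\tau$ for $j>k$. The mean and norm are as stated. All the profiles of index $m$ vanish beyond $L_m$, so $D_{k,j}$ depends only on the first $1+\sum_{m=k}^j(L_m+\ell_m)\le2L_j$ digits.

For (iv), put $v(n)=(g(n),h(n))\in\mathbb{R}^2$ and $w(n)=|v(n)|^2$. Since $\sigma$ and $\psi_{k+1}$ are orthonormal,
\[
2\langle\psi_k,D_k\rangle=\frac2L\sum_{n\ge1}q_n\,v(n)\cdot\big(v(n-1)-v(n)\big)
=\frac1L\sum_{n\ge1}q_n\big(w(n-1)-w(n)\big)-\|D_k\|^2.
\]
We sum by parts and use $w(0)=1=\int w(t)$. The last sum becomes
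\[
w(0)-\int w(\tau-1)=\int\big(w(t)-w(t+\ell-1)\big)=O(\ell/L),
\]
because $w$ has increments $O(1/L)$. Together with (ii), this proves (iv).
\end{proof}

\subsection{Following the Remainders}

The next proposition isolates what we need from the generator. For every $k$, it should be a multiple of $D_k$, up to a bounded coboundary for $\lambda_kU$ and a small error.

\begin{proposition}\label{prop:track}
Let $\ve_k\ge1/k$ satisfy $\sum\ve_k^2<\infty$, and put $\kappa_k=\ve_k8^{-k}$. Let $\vp$ be a bounded generator with $\|\vp-E_n\vp\|=O(n^{-1/3})$. Suppose that for all $k\ge k_0$,
\begin{equation}\label{eq:star}
\vp=\kappa_k^{-1}D_k+(\lambda_kU-I)G_k+H_k,\qquad\|G_k\|_\infty=O(1),\quad\|H_k\|=O(1/L_k).
\end{equation}
Then there are numbers $\eta_k\to0$ with the following property. For all $j\ge k\ge k_0$ there are a stopping time $N_j\ge j-k$ and a unimodular function $\zeta_j$, both depending on $k$, such that
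\begin{equation}\label{eq:track}
\big\|R_{N_j}\psi_k-\zeta_j\,\psi_j\circ T^{N_j}\big\|\le\eta_k.
\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof do not depend on $k$. We first show that for all $f\in L^2$ and all scalars $\zeta$ with $|\zeta|=1$,
\begin{equation}\label{eq:stage}
\big\|R_{\tau_k}f-\zeta\lambda_k^{t_k}\psi_{k+1}\circ T^{\tau_k}\big\|\le\big(\|f-\zeta\psi_k\|^2+C\ve_k^2\big)^{1/2}+C2^{-k}.
\end{equation}
By linearity we may take $\zeta=1$. Drop the index $k$, let $\chi_n=\ind_{\{\tau>n\}}$, and define
\[
\rho_n=\lambda^{n\wedge t}\,\psi\circ T^{n\wedge t}+\kappa\,\lambda^{n\wedge\tau}\,G\circ T^{n\wedge\tau}.
\]
Since $g(0)=0$ and $h(0)=1$, equation \eqref{eq:psi} gives $\psi\circ T^t=\psi_{k+1}\circ T^\tau$. Thus $\rho_0$ is within $C\kappa$ of $\psi$, and the pointwise limit of $\rho_n$ is within $C\kappa$ of $\lambda^t\psi_{k+1}\circ T^\tau$. As $\kappa\le C2^{-k}$, it suffices to estimate the two sums in Lemma \ref{lem:stab}.

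\emph{The increments.} On $\{t\ge n\}$ we have $t\circ T^n=t-n$. Hence, by \eqref{eq:star},
\[
\rho_{n+1}-\rho_n=\ind_{\{t\ge n\}}\lambda^nU^nD+\kappa\chi_n\lambda^nU^n(\lambda U-I)G=\kappa\lambda^n\chi_nU^n\vp+u_n,
\]
where
\[
u_n=-\kappa\lambda^n\chi_nU^nH-\lambda^n\ind_{\{n<\tau<n+\ell\}}U^nD.
\]
By \eqref{eq:clock} and Lemma \ref{lem:psi}(ii),
\begin{equation}\label{eq:un}
\sum_n\|u_n\|\le\frac CL\Big(\kappa+\sqrt{\ell/L}\Big)\sum_ne^{-n/(2L)}\le C2^{-k}.
\end{equation}

\emph{The projections.} For $1\le m<\ell$, let $J_m$ be the dyadic interval on which the first $m$ digits are $m-1$ ones followed by a zero. The description of the sets $\{t=n\}$ shows that
\[
\{\tau=n+m\}=A_{n,m}\cap T^{-n}J_m
\]
for some $A_{n,m}\in\F_n$, possibly empty. By independence and \eqref{eq:clock}, $|A_{n,m}|\le C2^me^{-n/L}/L$. The set $\{\tau>n\}$ is the disjoint union of $\{t\ge n\}$ and these $\ell-1$ sets. Evaluating $\rho_{n+1}$ on each piece gives
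\begin{equation}\label{eq:split}
\chi_n\rho_{n+1}=\lambda^n\chi_nU^nX+\lambda^n\sum_{m=1}^{\ell-1}\ind_{A_{n,m}}U^nY_m,
\end{equation}
where
\[
X=\psi+D+\kappa\lambda UG,\qquad Y_m=\ind_{J_m}\big(\lambda^{m-\ell}U^m\psi_{k+1}-\psi-D\big).
\]

Since $\lambda U$ is an isometry, \eqref{eq:star} and Lemma \ref{lem:psi}(ii),(iv) give
\[
\langle\psi,\vp\rangle=\kappa^{-1}\langle\psi,D\rangle+\langle\psi-\lambda U\psi,\lambda UG\rangle+\langle\psi,H\rangle=O\Big(\frac{\ell}{\kappa L^2}+\frac1L\Big).
\]
This is $O(\kappa)$ because $\kappa^2\ge1/(k^2L)$. The other two terms of $X$ have norm $O(\kappa)$, so $|\langle X,\vp\rangle|\le C\kappa$.

For $Y_m$ we have two bounds. Both $Y_m$ and $\vp$ are bounded, so $|\langle Y_m,\vp\rangle|\le C2^{-m}$. Next, take $M=8^k>\ell$. By Lemma \ref{lem:psi}(i),(ii),
\[
\|E_MY_m\|_1\le\|E_{M-m}\psi_{k+1}\|_1+\|E_M\psi\|_1+\|D\|_\infty\le C8^{-k},
\]
and therefore
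\[
|\langle Y_m,\vp\rangle|\le\|E_MY_m\|_1\|\vp\|_\infty+\|Y_m\|\,\|\vp-E_M\vp\|\le C2^{-k}.
\]
The geometric mean of the two bounds is $C2^{-(m+k)/2}$. From \eqref{eq:Pn} and \eqref{eq:split} we now get
\[
\|P_n(\chi_n\rho_{n+1})\|\le C\Big(\frac{e^{-n/L}}{L}\Big)^{1/2}\big(\ve_k+\ell\,2^{-k/2}\big).
\]
Since $\ell\,2^{-k/2}\le C/k\le C\ve_k$, the squares of these norms sum to at most $C\ve_k^2$. Together with \eqref{eq:un} and Lemma \ref{lem:stab}, this proves \eqref{eq:stage}.

\emph{Iteration.} Fix $k$. Put $N_k=0$, $\zeta_k=1$, and for $j\ge k$,
\[
N_{j+1}=N_j+\tau_j\circ T^{N_j},\qquad\zeta_{j+1}=\zeta_j\cdot\big(\lambda_j^{t_j}\big)\circ T^{N_j}.
\]
Let $y_j$ be the left side of \eqref{eq:track}, so that $y_k=0$. Up to a null set, $[0,1)$ is partitioned into dyadic intervals $J$ on which $N_j$ equals the level of $J$. On each of them $\zeta_j$ is constant, and \eqref{eq:local} gives $(R_{N_{j+1}}\psi_k)_J=R_{\tau_j}\big((R_{N_j}\psi_k)_J\big)$. We apply \eqref{eq:stage} with index $j$ on each $J$, and take the $\ell^2$ norm with weights $|J|$. This gives
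\[
y_{j+1}\le(y_j^2+C\ve_j^2)^{1/2}+C2^{-j}.
\]
By \eqref{eq:rec}, we may take $\eta_k=C\big(\sum_{j\ge k}\ve_j^2\big)^{1/2}+C2^{-k}$.
\end{proof}

\subsection{Construction of the Generator}

It remains to satisfy \eqref{eq:star} for all large $k$ at once. The main case of the following theorem is $p=2^{-12}$, for which $\vp_0=1$.

\begin{theorem}\label{thm:div}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with
\begin{equation}\label{eq:omega}
\sum_{n=1}^\infty\frac{1}{n^2\,\omega(2^{-n})^2}<\infty.
\end{equation}
Let $p$ be a trigonometric polynomial with nonzero mean, let $\vp_0=(I+U)^{12}p$, and let $\ve>0$. Then there is a continuous $1$-periodic function $\vp$, real if $p$ is real, such that
\[
\|\vp-\vp_0\|_\infty<\ve,\qquad\int\vp=\int\vp_0\neq0,\qquad\omega_2(\vp,\delta)=O(\omega(\delta)),
\]
and such that, in the system generated by $\vp$,
\begin{enumerate}
\item[(a)] the orthorecursive expansion of the constant $1$ diverges in $L^2$;
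\item[(b)] the orthorecursive expansion of some bounded real function diverges almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
For $j\ge2$, let $s_j=j^{-2}+L_j^{-1}\omega(2^{-4L_j})^{-2}$. The terms of \eqref{eq:omega} with $4L_j\le n<8L_j$ add up to at least $\frac1{16}L_j^{-1}\omega(2^{-4L_j})^{-2}$, so $\sum s_j<\infty$. Put
\[
\ve_k^2=\sum_{j\ge2}4^{-|k-j|}s_j,\qquad\kappa_k=\ve_k8^{-k},\qquad a_k=\frac1{\kappa_kL_k}=\frac1{\ve_k8^k}.
\]
Then $\sum\ve_k^2<\infty$, $\ve_k^2\ge s_k\geq k^{-2}$, and $\frac12\le\ve_{k+1}/\ve_k\le2$. Consequently,
\begin{equation}\label{eq:ak}
a_k\le k8^{-k},\qquad a_k\le\omega(2^{-4L_k}),\qquad\frac{a_k}{16}\le a_{k+1}\le\frac{a_k}4.
\end{equation}
Let
\[
\Phi_k(x)=\frac1{\kappa_k\delta_k}\int_0^{\delta_k}D_k(x+y)\,dy,
\]
with $\delta_k>0$ so small that $\|\Phi_k-\kappa_k^{-1}D_k\|\le1/L_k$. This function is continuous and periodic, has mean zero, and satisfies $\|\Phi_k\|_\infty\le Ca_k$. Consider also the polynomial
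\[
Q_k(z)=\Big(4^{-k}\sum_{n=0}^{4^k-1}(\lambda_kz)^n\Big)^{12}.
\]
Its degree is less than $12\cdot4^k\le L_k$, the absolute values of its coefficients sum to $1$, and $Q_k(\overline{\lambda_k})=1$. We define
\begin{equation}\label{eq:phi}
\vp=\vp_0+\sum_{j\ge k_0}\Big(Q_j(U)\Phi_j+\overline{Q_j(U)\Phi_j}\Big).
\end{equation}
The series converges uniformly. So $\vp$ is continuous and periodic, it has the same mean as $\vp_0$, and $\|\vp-\vp_0\|_\infty<\ve$ once $k_0\geq 2$ is large enough.

\emph{The modulus of continuity.} If $u$ is $\F_d$-measurable, then summing over its jumps gives $\omega_2(u,\delta)\le2\|u\|\min\{1,(2^d\delta)^{1/2}\}$. For any $u$ we have $\omega_2(U^nu,\delta)=\omega_2(u,2^n\delta)$, and averaging translates does not increase $\omega_2$. Lemma \ref{lem:psi}(iii) therefore gives
\[
\omega_2\big(Q_j(U)\Phi_j,\delta\big)\le C\sum_{m\ge j}a_j32^{j-m}\min\big\{1,(2^{3L_m}\delta)^{1/2}\big\}.
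\]
By \eqref{eq:ak}, $a_j32^{j-m}\le a_m2^{j-m}$. Summing over $j$, we obtain
\[
\omega_2(\vp,\delta)\le C\delta+C\sum_{m\ge k_0}a_m\min\big\{1,(2^{3L_m}\delta)^{1/2}\big\}.
\]
For small $\delta$, choose $K$ with $2^{-4L_K}\le\delta<2^{-4L_{K-1}}$. The terms with $m\ge K$ contribute $O(a_K)$. The remaining terms, including $C\delta$, contribute $O(2^{-L_{K-1}/2})$. This is also $O(a_K)$, since $a_K\ge16^{2-K}a_2$. Thus $\omega_2(\vp,\delta)\le Ca_K\le C\omega(\delta)$. Since $a_K\le4^{-K}=L_K^{-1/3}$, inequality \eqref{eq:jackson} also gives $\|\vp-E_n\vp\|=O(n^{-1/3})$.

\emph{The decomposition \eqref{eq:star}.} Fix $k\ge k_0$. Every polynomial $Q$ can be written as
\[
Q(z)=Q(\overline{\lambda_k})+(\lambda_kz-1)\widetilde Q(z).
\]
The $\ell^1$ norm of the coefficients of $\widetilde Q$ is at most $\deg Q$ times that of $Q$, as one checks on monomials. Apply this to $(I+U)^{12}p$ and to every term of the series \eqref{eq:phi}. We obtain the identity in \eqref{eq:star}, with
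\[
\|G_k\|_\infty\le C+C\sum_j4^ja_j\le C
\]
and
\[
H_k=(\Phi_k-\kappa_k^{-1}D_k)+(1+\overline{\lambda_k})^{12}p+\sum_{j\geq k_0,\,j\ne k}Q_j(\overline{\lambda_k})\Phi_j+\sum_{j\geq k_0}\overline{Q_j(\lambda_k)\Phi_j}.
\]
The first two terms have norm $O(1/L_k)$, because $|1+\overline{\lambda_k}|\le2\pi2^{-k}$. Each coefficient in the two sums has absolute value
\[
\Big|\frac{\sin(\pi4^j\theta)}{4^j\sin(\pi\theta)}\Big|^{12},\qquad\text{where }\theta=2^{-j}\mp2^{-k}\text{ and }0<|\theta|\le\tfrac12.
\]
If $k\le2j$, then $4^j\theta$ is an integer and the coefficient vanishes. If $k>2j$, then $|\sin(\pi4^j\theta)|\le\pi2^{2j-k}$ and $|\sin(\pi\theta)|\ge2^{-j}$. In that case the coefficient is at most $(\pi2^{j-k})^{12}\le\pi^{12}/L_k$ in absolute value. Since $\sum a_j<\infty$, we conclude that $\|H_k\|=O(1/L_k)$. So Proposition \ref{prop:track} applies to $\vp$.

\emph{Divergence in norm.} Take $j\ge n+k$ in \eqref{eq:track}. By Lemma \ref{lem:stab},
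\begin{equation}\label{eq:lower}
\|R_n\psi_k\|\ge\|R_{N_j}\psi_k\|\ge1-\eta_k\qquad\text{for all }n.
\end{equation}
Hence $\vp\notin\mathcal{E}$. By Propositions \ref{prop:one} and \ref{prop:weak}, $R_n1$ tends to $0$ weakly but not in norm. It therefore has no limit in norm, which proves (a).

\emph{Divergence almost everywhere.} Let $B_k$ be the set on which $R_n\psi_k$ converges as $n\to\infty$. By Proposition \ref{prop:weak} and Egorov's theorem, the limit is $0$ almost everywhere on $B_k$. So $R_{N_j}\psi_k\to0$ almost everywhere on $B_k$ as $j\to\infty$. This sequence is bounded in $L^2$, hence it also tends to $0$ in $L^1(B_k)$.

On the other hand, $|\psi_j|\circ T^{N_j}$ is independent of $\F_{j-k}$ and bounded by $16$, and its integral is at least $\|\psi_j\|^2/16=1/16$. Approximating $B_k$ by finite unions of dyadic intervals and using \eqref{eq:track}, we get
\[
\frac{|B_k|}{16}\le\liminf_{j\to\infty}\int_{B_k}|\psi_j|\circ T^{N_j}\le\eta_k.
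\]
Thus $\bigcap_kB_k$ is a null set.

List the real and imaginary parts of the $\psi_k$ as $f_1,f_2,\dots$. For almost every $x$ there is an $m$ such that $R_nf_m(x)$ diverges. Let $f=\sum_m2^{-m}\xi_mf_m$, where the $\xi_m$ are independent and uniformly distributed on $[0,1]$. Each $R_n$ is bounded in the supremum norm, so it may be applied term by term. Fix such an $x$ and $m$, and fix all the $\xi$'s other than $\xi_m$. Then at most one value of $\xi_m$ makes $R_nf(x)$ converge. By Fubini's theorem, almost every choice of $(\xi_m)$ gives a function $f$ as in (b).
\end{proof}

We note a consequence of \eqref{eq:bessel} and \eqref{eq:lower}. For these generators, $\sum_n\|P_nR_n\psi_k\|^2\le2\eta_k\to0$, although $\|\psi_k\|=1$. So the coefficients of the expansion satisfy no lower frame inequality, even though they determine $f$ by Proposition \ref{prop:weak}.

\section{The Set $\mathcal{E}$}

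We can now say which smoothness classes lie in $\mathcal{E}$. Call a nondecreasing function $\omega:(0,1]\to(0,\infty)$ \emph{regular} if
\[
\sum_{n=1}^N\omega(2^{-n})=O\big(N\omega(2^{-N})\big).
\]
This holds, for instance, if $n^a\omega(2^{-n})$ is eventually nondecreasing for some $a<1$. In particular, it holds on the logarithmic scale mentioned in the introduction.

\begin{corollary}\label{cor:sharp}
For regular $\omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $\vp\in L^2$ with $\int\vp\neq0$ and $\omega_2(\vp,\delta)=O(\omega(\delta))$ is effective.
\item[(ii)] Every continuous, periodic, strictly positive $\vp$ with $\omega_2(\vp,\delta)=O(\omega(\delta))$ is effective.
\item[(iii)] $\sum_{n\ge1}\big(n\,\omega(2^{-n})\big)^{-2}=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Theorem \ref{thm:div} with $\vp_0=1$ and $\ve<1$ shows that (ii) implies (iii). If $\vp$ is as in (i), then \eqref{eq:jackson} and regularity give $1+d_0+\dots+d_N=O(N\omega(2^{-N}))$. Hence (iii) implies (i) by Theorem \ref{thm:conv}.
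\end{proof}

Regularity is used only to compare \eqref{eq:suff} with \eqref{eq:omega}. Theorems \ref{thm:conv} and \ref{thm:div} hold without it, but for irregular $\omega$ there are cases that neither of them decides.

Finally, the generators of Theorem \ref{thm:div} occur near every function, although the typical generator is effective.

\begin{corollary}
The set $\mathcal{E}$ is a dense $G_\delta$ subset of $L^2$. The continuous generators that have nonzero mean and are not effective are also dense in $L^2$.
\end{corollary}

\begin{proof}
For each $n$, the norm $\|R_n1\|$ depends continuously on $\vp\in L^2\setminus\{0\}$. By Proposition \ref{prop:one}, $\mathcal{E}=\{\vp\ne0:\inf_n\|R_n1\|=0\}$, which is a $G_\delta$ set. It is dense because, by Theorem \ref{thm:conv}, it contains every dyadic step function with nonzero mean.

If $U^*f=-f$, then $\|Uf+f\|^2=0$. So $U^2f=f$, the function $f$ is constant by ergodicity, and $f=0$. Thus $I+U$ has dense range, and so does $(I+U)^{12}$. The functions $\vp_0$ of Theorem \ref{thm:div} are therefore dense in $L^2$, and the second assertion follows.
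\end{proof}

\end{document}
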